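\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}{\mathbf r}
\newcommand{\eps}{\epsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator*{\avg}{avg}

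\begin{document}

\title[Optimal equidistribution in the space of affine lattices]{Optimal rates of equidistribution for expanding translates in the space of affine lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal exponents, including the dependence on the initial point, for the equidistribution of smoothly weighted expanding translates in the space of $d$-dimensional affine lattices, whenever $d\ge4$ and the flow expands at least two directions of $\R^d$. In the remaining cases we obtain explicit exponents.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
Let $d=m+n$ with $m,n\ge1$, and let $G=\SL_d(\R)$. We write
$$X=X_d=\SL_d(\R)/\SL_d(\Z),\qquad Y=Y_d=(\SL_d(\R)\ltimes\R^d)/(\SL_d(\Z)\ltimes\Z^d)$$
for the spaces of unimodular lattices $g\Z^d$ and unimodular affine lattices $g(\Z^d+b)$. Both carry invariant probability measures. Put
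$$a_t=\diag(e^{nt}\Id_m,e^{-mt}\Id_n),\qquad u_A=\begin{pmatrix}\Id_m&A\\0&\Id_n\end{pmatrix},\quad A\in\operatorname{Mat}_{m,n}(\R).$$

The group $H=\{u_A\}$ is horospherical in $G$. Kleinbock and Margulis \cite{KM96} deduced from mixing that $a_t$-translates of pieces of $H$-orbits equidistribute exponentially fast in $X$. For smooth weights Edwards \cite{Edw21,Edw26} showed that the rate is at least that of the matrix coefficients. With Oh's bound \cite{Oh02} this gives the error $e^{-(d\min(m,n)/2-\eps)t}$.

In the affine group, $H$ is no longer horospherical. By a theorem of Shah \cite{Sha96}, which rests on Ratner's measure classification, the translates of a piece of the $H$-orbit of $y=g(\Z^d+b)$ equidistribute in $Y$ exactly when $b\notin\Q^d$. The case $(m,n)=(d-1,1)$ underlies the study of the periodic Lorentz gas in \cite{MS10}. W.~Kim made Shah's theorem effective in every dimension. Let $\|\cdot\|_\Z$ be the supremum distance to $\Z^d$, let $\|g\|$ be the largest absolute value of an entry of $g^{\pm1}$, and set $\zeta(b,T)=\min\{N\in\mathbb N:\min_{1\le q\le N}\|qb\|_\Z\le N^2/T\}$.

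\begin{thm}[{\cite[Theorem 1.3]{Kim24}}]\label{kim}
Let $V\subset\operatorname{Mat}_{m,n}(\R)$ be a bounded neighborhood of $0$ with smooth boundary. There are $\delta'>0$ and a Sobolev norm $\mathcal S$ such that
$$\frac1{\vol V}\int_Vf(a_tu_Ay)\,dA=\int_Yf+O\big(\mathcal S(f)\zeta(b,e^{nt/2})^{-\delta'}\big)$$
whenever $f\in C_c^\infty(Y)$, $t\ge0$, $y=g(\Z^d+b)$ and $\|g\|\le\zeta(b,e^{nt/2})^{\delta'}$.
\end{thm}

The exponent $\delta'$ is small and is not computed. It remains unspecified in the extension to multiple equidistribution in \cite{ADG26}. Our aim is to find the true exponents.

\subsection{Main results}
Let $\|f\|_{C^N}$ be the largest supremum norm of a derivative of $f$ of order at most $N$ along the affine group. We require no decay in the cusp. Let $\phi$ be a smooth function supported in a fixed ball of $\operatorname{Mat}_{m,n}(\R)$, and put
$$\cE_t(f,\phi,y)=\int\phi(A)f(a_tu_Ay)\,dA-\int\phi\int_Yf,\qquad R=e^{nt},$$
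$$\varkappa=\begin{cases}m&\text{if }m\ge2\text{ and }d\ge4,\\ m-\frac12&\text{otherwise.}\end{cases}$$
A vector $b$ has \emph{type} $M$ if $\|qb\|_\Z\gg q^{1-M}$ for all $q\ge1$. For such vectors our result reads as follows.

\begin{thm}\label{dio}
There is $N=N(d)$ such that, if $y=g(\Z^d+b)$ and $b$ has type $M$, then for all $t\ge0$ and $\eps>0$,
$$\cE_t(f,\phi,y)\ll_{y,\phi,\eps}\|f\|_{C^N}R^{-\min(\varkappa,\,d/M)+\eps}.$$
\end{thm}

For $m\ge2$ and $d\ge4$, the error is therefore $O(e^{-(mn-\eps)t})$ for every $b$ of type $d/m$. Almost every $b$ has this type. To treat arbitrary $b\in\R^d$, define
$$\Delta(b,R)=\max_{q\ge1}\ \frac1{q^{n}\,(q+R\|qb\|_\Z)^{m}}.$$

\begin{thm}\label{main}
There is $N=N(d)$ such that for all $\eps>0$, $t\ge0$, $f\in C^N(Y)$ and $y=g(\Z^d+b)$,
$$\cE_t(f,\phi,y)\ll\|g\|^N\|f\|_{C^N}\Big(\|\phi\|_\infty\,\Delta(b,R)^{1-\eps}+\|\phi\|_{C^N}R^{-\varkappa+\eps}\Big).$$
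The implied constant depends only on $d$, $\eps$ and the ball supporting $\phi$. In particular, if $m\ge2$ and $d\ge4$, then
\begin{equation}\label{clean}
\cE_t(f,\phi,y)\ll\|g\|^N\|f\|_{C^N}\|\phi\|_{C^N}\,\Delta(b,R)^{1-\eps}.
\end{equation}
\end{thm}

The last assertion follows from the first because $\Delta(b,R)\gg R^{-m}$. The next theorem shows that every term in the definition of $\Delta$ has to be there.

\begin{thm}\label{lower}
Fix $N$, and fix $\phi\ge0$ with $\phi(0)>0$. Let $\cE_t(b)$ be the supremum of $|\cE_t(f,\phi,\Z^d+b)|$ over $\|f\|_{C^N}\le1$. There is $c>0$ such that for all $t\ge0$ and $1\le q\le R$:
\begin{enumerate}
\item if $\|qb\|_\Z\le cq/R$, then $\cE_t(b)\ge cq^{-d}$;
\item if $\bp\in\Z^d$ and $0<\rho\le c$, then the mean of $\cE_t(b)$ over the ball $|qb-\bp|\le\rho$ is at least $cq^{-n}(q+R\rho)^{-m}$.
\end{enumerate}
\end{thm}

By (1), an irrational $b$ that is not of type $M$ satisfies $\cE_t(b)\gg R^{-d/M}$ for arbitrarily large $t$. By (2) with $q=1$, the exponent $m$ cannot be increased, even on average over $b$. In this sense \eqref{clean} is optimal apart from the $\eps$.

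The optimal Diophantine term persists for sharp cutoffs, although there we do not optimize the second term.

\begin{cor}\label{sharp}
Let $V$ be as in Theorem \ref{kim}. There is $\delta=\delta(d)>0$ such that
$$\frac1{\vol V}\int_Vf(a_tu_Ay)\,dA=\int_Yf+O_{V,\eps}\Big(\|g\|^N\|f\|_{C^N}\big(\Delta(b,R)^{1-\eps}+R^{-\delta}\big)\Big).$$
\end{cor}

The integer $q$ attaining $\Delta$ shows that $\zeta(b,R)\le\lceil\Delta(b,R)^{-1/2}\rceil$. So the corollary contains Theorem \ref{kim}.

The closest earlier result with explicit exponents is Str\"ombergsson's theorem for $d=2$ \cite[Theorem 1.2]{Str15}. In our notation its error is $(\Delta+R^{-1/2})^{1-\eps}$, which for smooth weights is the case $d=2$ of Theorem \ref{main}. His method was extended to other settings in \cite{BV16,SV20}, and to certain orbits with $d=3$ in \cite{Pri18}. The exponent $mn$ also appears in the height inequalities of \cite{KKLM17}.

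We do not prove \eqref{clean} when $d\le3$ or $m=1$. In these cases Theorem \ref{main} gives it only when $\Delta\ge R^{1/2-m}$. For $d=3$, the estimate \eqref{clean} applied to Maass cusp forms would give the bound $1/3$ towards the archimedean Ramanujan conjecture for $\SL_3(\Z)$, which is stronger than the bound $5/14$ of Kim and Sarnak \cite{KS03}. For $m=1$ and $d\ge4$ we obtain the rate $R^{-1+\eps}$ for almost every $b$ (Proposition \ref{ae}). Note that $m$ and $n$ are not interchangeable. Duality of lattices does not act on $Y$, since the formula in \cite[\S2.10]{Kim24} depends on the choice of $g$.

\subsection{Sketch of the proof of Theorem \ref{main}}
As in \cite{Str15}, we expand $f$ in a Fourier series along the tori over $X$. The coefficients are functions of a lattice and a primitive dual vector $v$. For fixed $v$, these lattices form a copy of $Y_{d-1}$. The means over these copies produce the main term and $\Delta$, by Poisson summation.

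The remainder will be bounded \emph{uniformly in $b$}. The subgroup of $H$ fixing $v$ sweeps out an expanding translate of type $(m-1,n)$ in $Y_{d-1}$. So the remainder is an exponential sum, over rational points of $Y_{d-1}$, of a lower-dimensional error term $E$. Spectral gap alone does not make $E$ small enough, and we split it in two.
\begin{enumerate}
\item The slowly decaying part of $E$ is a sum over single dual vectors. We estimate its exponential sums by elementary counting (Lemma \ref{linear}).
\item The rest of $E$ decays faster. The exponential sums save up to a further $R^{1/2}$, through Hecke operators and Kloosterman sums (Lemmas \ref{hecke} and \ref{weil}). When $n>2m(m-1)$ we must also separate a sum over dual planes.
\end{enumerate}
Hecke operators and Kloosterman sums were applied to rational points on horospheres in \cite{LM18,EHL23}. Treating the most degenerate Eisenstein series separately is an idea used for lattice point counting by Blomer and Lutsko \cite{BL24}.

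\section{Preliminaries}

\subsection{Norms and conventions}
We write $e(x)=e^{2\pi ix}$, $\check V(x)=\int V(v)e(v\cdot x)\,dv$ and $g^*=(g^{tr})^{-1}$. The letter $K$ runs over powers of $2$. The small number $\eps$ and the large integer $N$ may change from line to line.

For a function $F$ on an $\SL_k(\R)$-space, $F=O^\infty(B)$ means that $|DF|\ll_DB$ for every $D$ in the enveloping algebra of $\mathfrak{sl}_k$. On $\R^k\setminus\{0\}$ this says that $|\partial^\alpha F(v)|\ll B(v)|v|^{-|\alpha|}$. The $L^p$ Sobolev norm of order $N$ along $\SL_k(\R)$ is $\|F\|_{N,p}$. A function on $Y_k$ or $X_k$ is \emph{tame} if it and all its derivatives along the affine group are $O(1)$. A \emph{weight} is a function on a Euclidean space with bounded support and all derivatives $O(1)$.

We argue with tame functions and weights, and a factor $(1+\cdots)^{-N}$ is asserted for every $N$. The number of derivatives actually used is bounded in terms of $d$, so linearity yields the norms in Theorem \ref{main}.

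Two standard devices will be used. The first is \emph{separation of variables}: a smooth function $\Phi(s,z)$, compactly supported in a Euclidean variable $s$, is a rapidly convergent sum of products $\chi(s)\Phi'(z)$, by Fourier expansion in $s$. The second is the \emph{parametrix}: for every $N$ there are $\Psi_1,\Psi_2\in C_c^N(\SL_k(\R))$ and $D_1,D_2$ with
\begin{equation}\label{param}
F(z)=\sum_{i=1,2}\int\Psi_i(g)\,D_iF(gz)\,dg.
\end{equation}

\subsection{Horospherical averages}
This subsection and the next apply to any type $(m,n)$. For $\tau\ge1$ put
$$R=\tau^{n/d},\qquad R'=\tau^{m/d},\qquad a(\tau)=\diag(R\Id_m,R'^{-1}\Id_n).$$
Thus $RR'=\tau$, $R^m=R'^n$ and $a_t=a(e^{dt})$. For a weight $\phi$ and a function $F$ on a $G$-space, let
$$\cA F(z)=\cA_\tau F(z)=\int\phi(A)F(a(\tau)u_Az)\,dA.$$
On dual vectors $v=(v_+,v_-)\in\R^m\times\R^n$, an element $g$ acts by $g^*$. We write
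$$v_A=(a(\tau)u_A)^*v=\big(v_+/R,\ R'(v_--A^{tr}v_+)\big).$$
For a matrix $W$ whose columns are dual vectors, define $W_A$ in the same way and put $\omega(W)=\det(W^{tr}W)^{1/2}$.

\begin{lem}\label{avg}
Let $A$ range over a fixed bounded set.
\begin{enumerate}
\item Each derivative $D\cA F$ is a sum of $O(1)$ terms $\cA_iD_iF$, where the $\cA_i$ are averages with other weights and the same $\tau$.
\item We have $|v|/R\ll|v_A|\ll R'|v|$, and
$$\vol\{A:|v_A|\le\rho\}\ll\Big(\frac\rho{R'|v|}\Big)^n,\qquad\vol\{A:|a(\tau)u_Ax|\le\rho\}\ll\Big(\frac\rho{R|x|}\Big)^m.$$
\item If $W$ has two columns and $0<\sigma<n-1$, then $\int\omega(W_A)^{-\sigma}dA\ll(R'^2\omega(W))^{-\sigma}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\xi\in\mathfrak{sl}_d$, split $\operatorname{Ad}(u_A)\xi$ into a part tangent to $H$ and a block lower triangular part. Integrate the first by parts. The second stays bounded under $\operatorname{Ad}a(\tau)$.

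(2) The first bounds are clear. If $|v_+|/|v|$ is small, then $|v_A|\gg R'|v|$. Otherwise $A$ lies within $O(\rho/(R'|v|))$ of an affine subspace of codimension $n$. The proof for $x$ is the same.

(3) We have $\omega(W_A)\ge R'^2\omega(W_--A^{tr}W_+)$. The kernel of $v\mapsto v_--A^{tr}v_+$ has bounded density on the Grassmannian. So the integral is
$$\ll R'^{-2\sigma}\int_{\operatorname{SO}(d)}\omega((\kappa W)_-)^{-\sigma}d\kappa=C(R'^2\omega(W))^{-\sigma}.$$
To see that $C<\infty$, average over Gaussian $W$. Then $\omega(W_-)$ is a product of independent chi variables with $n$ and $n-1$ degrees of freedom.
\end{proof}

\subsection{Marked lattices}
Let $Z=Z_d$ be the space of pairs $(\Lambda,v)$, where $\Lambda\in X$ and $v$ is a primitive vector of the dual lattice $\Lambda^*$. The fiber $Z_v$ over $v$ is a homogeneous space of the stabilizer of $v$. Sending $\Lambda$ to the rescaled affine lattice $\{x\in\Lambda:v\cdot x=1\}$ identifies $Z_v$ with $Y_{d-1}$. With the probability measure on $Z_v$, Siegel's formula reads
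\begin{equation}\label{siegel}
\int_X\sum_{v\in\Lambda^*_\prim}F(\Lambda,v)\,d\Lambda=\frac1{\zeta(d)}\int_{\R^d}\Big(\int_{Z_v}F\Big)dv.
\end{equation}

A tame $f$ on $Y$ has a Fourier expansion
\begin{equation}\label{fourier}
f(\Lambda+z)=\bar f(\Lambda)+\sum_{j\ge1}\ \sum_{v\in\Lambda^*_\prim}f_j(\Lambda,v)\,e(jv\cdot z).
\end{equation}
The expansion is $G$-equivariant, and integration by parts gives $f_j=O^\infty((1+j|v|)^{-N})$. We write $f_j=h_j+f_j^0$, where $h_j(v)=\int_{Z_v}f_j$. Both parts obey the same bound. By Lemma \ref{avg},
\begin{equation}\label{symbol}
F=O^\infty\big((1+j|v|)^{-N}\big)\quad\Longrightarrow\quad\cA F=O^\infty\big((R'j|v|)^{-n}(1+j|v|/R)^{-N}\big).
\end{equation}

\subsection{The spectrum of $X_k$}
We use the following known results.

\smallskip
(a) \cite{Lan76,MW89,JS81} Under $\GL_k(\R)$ and the Hecke operators, $L^2(X_k)$ is a multiplicity-free direct integral. Its constituents are unitarily induced from products of Speh representations $\operatorname{Sp}(\pi_i,b_i)$. Here $\pi_i$ is a unitary cuspidal representation of $\GL_{a_i}$ of level one, and $\sum a_ib_i=k$. Put $\rho_b=(\frac{b-1}2,\frac{b-3}2,\dots,\frac{1-b}2)$. The real part $\nu$ of the archimedean Langlands parameter is the concatenation of the strings $\rho_{b_i}+\theta_{ij}$, $1\le j\le a_i$. For each $i$ the $\theta_{ij}$ are symmetric about $0$, and $|\theta_{ij}|<\frac12$. They vanish if $a_i\le2$, because $\SL_2(\Z)$ has no exceptional eigenvalues.

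(b) The $\operatorname{SO}(k)$-finite matrix coefficients of such a constituent are $O(\varphi_\nu)$, where $\varphi_\nu$ is the spherical function \cite[Proposition 7.14]{Kna86}. Since $\nu$ is symmetric, \cite[Theorems A and B]{Cow23} makes this uniform: $|\langle g\xi,\eta\rangle|\ll\varphi_\nu(g)\|\xi\|_{N,2}\|\eta\|_{N,2}$. For $a(\tau)$ of type $(m',n)$ we have $\varphi_\nu(a(\tau))\ll\tau^{s(\nu)-m'n/2+\eps}$, where $s(\nu)$ is the sum of the $m'$ largest entries of $\nu$ \cite[Proposition 7.15]{Kna86}.

(c) Let $T_s$ be the average over the rescaled sublattices with cyclic quotient of order $s$. If $k\ge3$, its norm on $L_0^2(X_k)$ is $O(s^{-1/2+\eps})$ \cite{COU01}. For squarefree $s$, its eigenvalue on a constituent $\pi$ has modulus at most $s^{(1-k)/2}|\lambda_\pi(s)|$, where $\lambda_\pi$ is the normalized Hecke eigenvalue. For cuspidal $\pi$ of analytic conductor $C(\pi)$, we have $\sum_{s\le x}\mu(s)^2|\lambda_\pi(s)|^2/s\ll(xC(\pi))^\eps$ \cite{Li10}. For the Eisenstein series on $X_2$ the divisor bound gives the same. The conductor is absorbed by a Sobolev norm. Hence, if $E\in L_0^2(X_2)$ or $E$ is cuspidal on $X_3$, Cauchy--Schwarz gives
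\begin{equation}\label{RS}
\sum_{s\le x}\mu(s)^2s^{(k-3)/2}\|T_sE\|_2\ll x^\eps\|E\|_{N,2}.
\end{equation}
We also use the classical bound $\|E\|_\infty\ll\|E\|_{N,2}$ for cuspidal $E$.

\smallskip
For $2r<k$, let $\cH_r$ be the part of $L^2(X_k)$ in which some block has $(a_i,b_i)=(1,k-r)$, and let $P_r$ be the projection onto it. Thus $\cH_0$ is the space of constants. Let $\cH_{>r}$ be the orthogonal complement of $\cH_0\oplus\dots\oplus\cH_r$.

\begin{lem}\label{gap}
Let $\cA$ have type $(m',n)$ with $m'+n=k$, and let $F\in L^2(X_k)$ have all $L^2$ Sobolev norms $O(1)$. Then $\|\cA F\|_{N,2}\ll\tau^{-\kappa+\eps}$ in the following cases:
\begin{enumerate}
\item $\kappa=\frac12$, if $F\in L^2_0(X_2)$ or $F$ is cuspidal on $X_3$;
\item $\kappa=1$, if $k=3$ and $F\in\cH_{>1}$ is orthogonal to the cusp forms;
\item $\kappa=\min(m',n,\frac k2-1)$, if $k\ge4$ and $F\in\cH_{>1}$;
\item $\kappa=\frac32m'$, if $n\ge m'+4$ and $F\in\cH_{>2}$.
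\end{enumerate}
\end{lem}

\begin{proof}
It suffices to bound matrix coefficients, by the following device from \cite{Edw26}. Write
\begin{equation}\label{device}
\|\cA F\|_{N,2}^2=\sum_D\langle D^*D\cA F,\cA F\rangle.
\end{equation}
Apply Lemma \ref{avg}(1) to the first entry, use (b), and cancel $\|\cA F\|_{N,2}$.

Cases (1) and (2) are now immediate from (a). In (3) and (4), $F\in\cH_{>r}$ with $k\ge2r+2$. A pair $(\rho_b+\theta,\rho_b-\theta)$ with $|\theta|\le\frac12$ is majorized by $(\rho_b+\frac12,\rho_b-\frac12)$, which is a rearrangement of $(\rho_{b+1},\rho_{b-1})$. So $\nu$ is majorized by a concatenation of strings $\rho_b$. All of them have $b\le k-r-1$: this holds by definition if $a_i=1$, while $b\le k/2$ if $a_i=2$, and $b\le\lfloor k/3\rfloor+1$ if $a_i\ge3$.

The case $\theta=0$ shows that the sum of a convex function over $\rho_b$ is convex in $b$. Therefore $\nu$ is majorized by $(\rho_{k-r-1},\rho_{r+1})$. The $i$ largest entries of $\rho_b$ have sum $i(b-i)/2$, so
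$$m'n-2s(\nu)\ge\min_{i+j=r+1}(m'j+ni-2ij).$$
Taking $r=1$ and $r=2$ gives (3) and (4).
\end{proof}

\begin{lem}\label{affine}
Let $g\in\SL_l(\R)\ltimes\R^l$ have linear part with singular values $s_1\ge\dots\ge s_l$. For $\xi,\eta\in L_0^2(Y_l)$,
$$|\langle\xi\circ g,\eta\rangle|\ll\prod_{i\le l/2}(s_i/s_{l+1-i})^{-1/2+\eps}\,\|\xi\|_{N,2}\|\eta\|_{N,2}.$$
\end{lem}

\begin{proof}
The case $l=1$ is trivial. On $L^2_0(X_l)$ the bound is \cite[Theorem 1.1]{Oh02} for $l\ge3$, and it follows from temperedness for $l=2$.

On the complement of $L^2(X_l)$ we use Herz's majorization. Put $\xi^\flat(w)^2=\zeta(l)^{-1}\sum_j\int_{Z_w}|\xi_j|^2$. By \eqref{siegel}, the matrix coefficient is at most $\int\xi^\flat(\bar g^*w)\eta^\flat(w)\,dw$, where $\bar g$ is the linear part. By Sobolev's inequality on $\operatorname{SO}(l)$, $\xi^\flat$ has a radial majorant of $L^2$ norm $O(\|\xi\|_{N,2})$, and likewise for $\eta^\flat$. Cauchy--Schwarz in the radius leaves $\int_{|w|=1}|\bar g^*w|^{-l/2}dw$. In suitable orthonormal coordinates, the integrand is at most $\prod(s_i/|w_i|)^{e_i}$ whenever $e_i\ge0$ and $\sum e_i=l/2$. Take $e_i=\eps$, $\frac12$ or $1-\eps$ according as $i$ is less than, equal to or greater than $\frac{l+1}2$, and use $\prod s_i=1$.
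\end{proof}

\subsection{Siegel transforms}
Let $\cL_r$ be the space of discrete subgroups of rank $r$ in $\R^k$, and let $\omega(L)$ be the covolume of $L\in\cL_r$. Put $\Theta_r\psi(\Lambda)=\sum\psi(L)$, summed over the primitive $L\subset\Lambda^*$ of rank $r$. Normalize the invariant measure on $\cL_r$ by $\int\Theta_r\psi=\int\psi$. In terms of a basis of $L$ it is a multiple of Lebesgue measure, and $\{\omega\le x\}$ has measure $Cx^k$. The adjoint $\Theta_r^*F(L)$ is the mean of $F$ over the lattices whose dual contains $L$ primitively.

\begin{lem}\label{isom}
Let $r\in\{1,2\}$ and $k>2r$. The equivariant operator $J_r=\Theta_r^*(1-P_0-\dots-P_{r-1})$ maps $\cH_r$ unitarily onto $L^2(\cL_r)$ and vanishes on $\cH_r^\perp$. Moreover,
\begin{equation}\label{J}
J_1F=\Theta_1^*F-\int F,\qquad J_2F(L)=\Theta_2^*F(L)-\int F-\sum_{\ell\subset L}J_1F(\ell),
\end{equation}
where $\ell$ runs over the primitive subgroups of rank one.
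\end{lem}

\begin{proof}
For $\psi\in C_c(\cL_r)$ and $\ell\in\cL_j$, let $\psi_j(\ell)$ be the mean of $\sum_{L\supset\ell}\psi(L)$ over the lattices whose dual contains $\ell$ primitively. Here $L$ is primitive in that dual. Thus $\psi_0=\int\psi$ and $\psi_r=\psi$. For $r=2$, the function $\psi_1$ vanishes when $\omega$ is small, and it is $O(\omega^{2-k})$ by Siegel's formula in $\Lambda^*/\ell$. So it is square integrable.

For $\psi'\in C_c(\cL_s)$ with $s\le r$, we claim that
\begin{equation}\label{rogers}
\langle\Theta_r\psi,\Theta_s\psi'\rangle=\sum_{j\le s}\langle\psi_j,\psi_j'\rangle,
\end{equation}
where the $j$th term comes from the pairs with $L\cap L'$ of rank $j$. For $j=s$ this is the definition of $\psi_s$. For $j=0$ it is the Siegel--Rogers formula for independent primitive sublattices, valid since $r+s<k$ (\cite{Rog55}; see also \cite{KimS22}).

There remains $j=1$, $r=s=2$. Given $\ell$, the lattice $\Lambda^*$ is described by a random quotient $\Lambda^*/\ell$ and a uniformly distributed homomorphism $\Lambda^*/\ell\to\R\ell/\ell$. A plane $L\supset\ell$ is determined by a primitive vector of the quotient and its image under this homomorphism. Linearly independent vectors have independent images. So the claim follows from Rogers' formula for independent pairs in dimension $k-1$.

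Let $\mathcal K_r$ be the closed span of the images of $\Theta_0,\dots,\Theta_r$. By \eqref{rogers}, the rule $\Theta_s\psi\mapsto(\psi_0,\dots,\psi_s)$ defines an isometry $\mathcal K_r\to\bigoplus_{j\le r}L^2(\cL_j)$. It is triangular, hence onto. Therefore $\Theta_r$, followed by the projection away from $\mathcal K_{r-1}$, maps $L^2(\cL_r)$ unitarily onto $\mathcal K_r\ominus\mathcal K_{r-1}$.

Adelically, $L^2(\cL_r)$ is the unramified part of the representation induced from $L^2(\GL_r(\Q)\backslash\GL_r(\mathbb A))$ and the characters of $\GL_{k-r}$, and $\Theta_r$ is the pseudo-Eisenstein map. This map commutes with $\GL_k(\R)$ and the Hecke operators. Decomposing the $\GL_r$ factor by (a), we see that $\mathcal K_r\ominus\mathcal K_{r-1}$ is isomorphic to $\cH_r$. Since $L^2(X_k)$ is multiplicity free, the two spaces coincide. Finally, \eqref{J} restates the identity $\langle F,\Theta_r\psi\rangle=\sum_{j\le r}\langle J_jF,\psi_j\rangle$, where $J_0F=\int F$.
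\end{proof}

The next lemma lets us go beyond the decay of matrix coefficients on $\cH_1$ and $\cH_2$.

\begin{lem}\label{tail}
Let $r\in\{1,2\}$ and $k>2r$. If $F$ is tame on $X_k$, then $J_rF=O^\infty(\omega^{-\sigma})$ for $r-1\le\sigma<k-r$.
\end{lem}

\begin{proof}
By equivariance we need not consider derivatives. We treat $r=1$ before $r=2$. First,
\begin{equation}\label{prelim}
J_rF\ll1+\omega^{1-r}.
\end{equation}
For $r=1$ this is clear. For $r=2$, use \eqref{J} and $J_1F\ll(1+\omega)^{-3}$, and note that $L$ has $O(1+\rho^2/\omega(L))$ primitive vectors of length at most $\rho$.

For a $k\times r$ matrix $W$ of rank $r$, put
$$\Phi_F(W)=\sum_{L\supset W\Z^r}[L:W\Z^r]^{-k}J_rF(L),\qquad L\in\cL_r.$$
There are $O(i^{r-1+\eps})$ terms of index $i$, so $\Phi_F$ also satisfies \eqref{prelim}. Let $F'=(1-P_0-\dots-P_{r-1})F$. If $V$ decays sufficiently fast, then
$$\int_{X_k}F'(\Lambda)\sum_{W\in(\Lambda^*)^r}V(W)\,d\Lambda=C\int V\Phi_F.$$
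Indeed, the sum of $|V|$ is in $L^2(X_k)$ because $2r<k$. The matrices of rank less than $r$ contribute nothing, since $F'\perp\mathcal K_{r-1}$. The others unfold to the right side.

Let $F^\vee(\Lambda)=F(\Lambda^*)$. Duality preserves each $\cH_j$, so Poisson summation gives
\begin{equation}\label{FE}
\int V\Phi_F=\int\check V\,\Phi_{F^\vee}.
\end{equation}
Write $W_0=W_1B$, where $W_1$ has orthonormal columns and $B\in\GL_r(\R)$. Push \eqref{param} forward by the submersion $g\mapsto g^*W_1$. This gives $\Phi_F(W_0)=\sum_i\int V_i(W)\Phi_{D_iF}(WB)\,dW$, with $V_i$ bounded in $C_c^N$. By \eqref{FE},
$$\Phi_F(W_0)\ll\sum_i\int|\check V_i(WB^{tr})|\,(1+\omega(W)^{1-r})\,dW\ll\omega(W_0)^{-k}\big(1+\omega(W_0)^{r-1}\big).$$
Together with \eqref{prelim}, this shows that $\Phi_F\ll\omega^{-\sigma}$.

M\"obius inversion on the lattice of subgroups gives
$$J_rF(L)=\sum_{L'\supset L}\mu(L'/L)[L':L]^{-k}\Phi_F(L').$$
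Here $\mu$ is multiplicative. It equals $-1$ on $\Z/p$ and $p$ on $(\Z/p)^2$, and it vanishes on the other nontrivial $p$-groups that occur. So the terms of index $i$ contribute $O(i^{r-1-k+\sigma+\eps}\omega(L)^{-\sigma})$, which is summable when $\sigma<k-r$.
\end{proof}

\section{Exponential sums over rational affine lattices}

Throughout this section,
$$k=d-1,\quad m'=m-1,\quad\tau=R^{d/n},\quad Q=R^{1/k},\quad S=\tau^{n/k}=RQ,\quad S'=\tau/S.$$
Thus $S$ and $S'$ play the roles of $R$ and $R'$ for averages of type $(m',n)$. Note that
\begin{equation}\label{scales}
S^{m'}=S'^n,\qquad(S'Q)^n=R^m.
\end{equation}
For $c\ge1$ and $\ba\in(\Z/c)^k$ with $\gcd(\ba,c)=1$, let
$$y_{c,\ba}=c^{-1/k}\{x\in\Z^k:\ba\cdot x\equiv1\bmod c\}\in Y_k,$$
and let $x_{c,\ba}\in X_k$ be the underlying lattice. We write $\avg_\ba$ for the mean over these $\ba$. For a function $E$ on $Y_k$, define
$$\Sigma_c(E,\bp)=\avg_\ba\,e(\bp\cdot\ba/c)E(y_{c,\ba}),\qquad[E]=\frac1R\sum_{c\asymp R}\max_{\bp\in\Z^k}|\Sigma_c(E,\bp)|.$$
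The constants in $c\asymp R$ are arbitrary but fixed.

\subsection{Estimates for the sums}
Let $B\subset\SL_k(\R)$ be a small ball about the identity. For $\Phi\ge0$ on $X_k$ we have $\avg_\ba\int_B\Phi(gx_{c,\ba})\,dg=\int_BT_c\Phi(g\Z^k)\,dg\ll\int\Phi$. Sobolev's inequality on $B$ therefore gives, for $E$ on $X_k$,
\begin{equation}\label{sample}
\avg_\ba|E(x_{c,\ba})|^p\ll\|E\|_{N,p}^p,\qquad[E]\ll\|E\|_{N,p}\qquad(p=1,2).
\end{equation}
In the same way, if $E(\Lambda+z)=\sum_{w\in\Lambda^*}\hat E(\Lambda,w)e(w\cdot z)$ is a function on $Y_k$, then
\begin{equation}\label{sample2}
\avg_\ba\sum_w|\hat E(x_{c,\ba},w)|^2\ll\|E\|^2_{N,2}.
\end{equation}

\begin{lem}\label{hecke}
If $E\in L_0^2(X_k)$, then $[E]\ll R^{-1/2+\eps}\|E\|_{N,2}$. If $k=3$ and $E$ is cuspidal, then $[E]\ll R^{-1+\eps}\|E\|_{N,2}$.
\end{lem}

\begin{proof}
Write $c=sq$, where $s$ is the product of the prime powers $p^i\,\|\,c$ that divide $\bp$. Average first over $\ba$ modulo $s$. Then average over multiplication of $\ba$ by the units modulo $q$, which does not change $x_{q,\ba}$. This gives
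$$\Sigma_c(E,\bp)=\avg_{\ba\bmod q}\gamma(\ba)\,T_sE(x_{q,\ba}),$$
where $\gamma$ is a product of normalized Ramanujan sums, one for each $p^i\,\|\,q$.

The factor at $p$ equals $1$ if $p^i\mid\bp\cdot\ba$, which has probability at most $1/p$. Otherwise its modulus is at most $1/(p-1)$. Hence $\avg|\gamma|^2\le\avg|\gamma|\ll q^\eps/\rad(q)$, where $\rad(q)=\prod_{p\mid q}p$. Now use \eqref{sample}, Cauchy--Schwarz and $\sum_{q\le x}1/\rad(q)\ll x^\eps$. We obtain the two bounds
$$[E]\ll R^{-1/2+\eps}\sum_{s\ll R}s^{-1/2}\|T_sE\|_{N,2},\qquad[E]\ll R^{-1+\eps}\sum_{s\ll R}\|T_sE\|_\infty.$$
For $k\ge3$ the first assertion follows from $\|T_s\|\ll s^{-1/2+\eps}$.

In the other two cases, write $s=s_1s_2$ with coprime factors, $s_1$ squarefree and $s_2$ squarefull. Use $\|T_{s_2}\|\le1$ if $k=2$, and $\|T_{s_2}\|\ll s_2^{-1/2+\eps}$ if $k=3$. Then apply \eqref{RS} to the sum over $s_1$, and note that $\sum_{s_2\ll R}s_2^{-1/2}\ll R^\eps$.
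\end{proof}

\begin{lem}\label{weil}
Suppose that $\hat E(\Lambda,w)$ vanishes unless $0<|w|\ll K$. Then
$$[E]\ll R^\eps(K/Q)^{k/2}\|E\|_{N,2}.$$
If $k\ge2$, then also $[E]\ll(1+K/S)^{N_0}\|E\|_{N,2}$, where $N_0$ depends only on $d$.
\end{lem}

\begin{proof}
The dual vectors of $x_{c,\ba}$ are $w=c^{1/k-1}\br$ with $\br\equiv\lambda\ba\bmod c$ for some $\lambda$. They satisfy $e(w\cdot z)=e(\lambda/c)$ for $z\in y_{c,\ba}$. Averaging over multiplication of $\ba$ by units produces the Kloosterman sum with arguments $\bp\cdot\ba$ and $\lambda$. Since $\gcd(\lambda,c)=\gcd(\br,c)$, Weil's bound gives
$$\Sigma_c(E,\bp)\ll c^{-1/2+\eps}\avg_\ba\sum_w\gcd(\br,c)^{1/2}|\hat E(x_{c,\ba},w)|.$$
For $s\mid c$ there are $O(K^kc^{k-1}s^{-k})$ relevant vectors $\br\ne0$ with $\gcd(\br,c)=s$. Each occurs for a proportion at most $(c/s)^{1-k}$ of the $\ba$. So $\avg_\ba\sum_w\gcd(\br,c)\ll c^\eps K^k$. The first bound follows from Cauchy--Schwarz and \eqref{sample2}.

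For the second bound we introduce coordinates on the part of $Z_d$ where $v_1>0$. Let $\operatorname{pr}$ delete the first coordinate, and put
\begin{equation}\label{coord}
y(\Lambda,v)=v_1^{-1/k}\operatorname{pr}\{x\in\Lambda:v\cdot x=1\}\in Y_k.
\end{equation}
In the coordinates $(v,y)$, the invariant measure is a multiple of $dv\,dy$. Also $y(\Z^d,(c,\ba))=y_{c,\ba}$.

On the hyperplane $v\cdot x=1$ we have $x_1=(1-\operatorname{pr}v\cdot\operatorname{pr}x)/v_1$. So an element of $\mathfrak{sl}_d$ moves $y$ by an infinitesimal affine map. Its linear part is homogeneous of degree $0$ in $v$, and its translation part is homogeneous of degree $-1-1/k$. In the region $v_1\asymp|v|\asymp R$, the translation part is therefore $O(1/S)$. Each derivative along a translation costs $O(K)$ in $L^2$. Hence the Sobolev norm of order $N_0$ of $E(y(\Lambda,v))$ on this region is $O(R^{d/2}(1+K/S)^{N_0}\|E\|_{N_0,2})$.

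For a small fixed ball $B\subset G$, the sets $B\cdot(\Z^d,v)$ are disjoint copies of $B$. Sobolev's inequality on each of them gives
$$\sum_{c\asymp R}\sum_\ba|E(y_{c,\ba})|^2\ll R^d(1+K/S)^{2N_0}\|E\|_{N_0,2}^2,$$
and Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{lem}\label{linear}
Let $k\ge2$, let $l\ge0$ be an integer, and let $V$ be a weight supported in $\frac12\le|w|\le2$. Put
$$E(\Lambda+z)=\sum_{w\in\Lambda^*}e(lw\cdot z)V(w/K)-1_{l=0}K^k\int V.$$
Then, uniformly in $l$, $\bp$ and $c\asymp R$,
$$\Sigma_c(E,\bp)\ll R^\eps\min\big(1,(K/Q)^{k-1}\big)+1_{l\ne0,\ c\mid l}\,K^k.$$
\end{lem}

\begin{proof}
Let $U=c^{1/k}/K$. By Poisson summation, the sum over $w$ at the point $y_{c,\ba}$ equals
$$cU^{-k}\sum_{x\in\Z^k,\ \ba\cdot x\equiv l\bmod c}\check V(x/U).$$
The term $x=0$ cancels the integral if $l=0$. Otherwise it gives the last term of the lemma.

For $x\ne0$, remove the condition $\gcd(\ba,c)=1$ by M\"obius inversion, writing $(\ba,c,l)=c'(\ba_0,c_0,l_0)$. Orthogonality gives
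$$\sum_{\substack{\ba_0\bmod c_0\\ \ba_0\cdot x\equiv l_0}}e(\bp\cdot\ba_0/c_0)=c_0^{k-1}\sum_{\substack{\theta\in c_0^{-1}\Z/\Z\\ \theta x\equiv\bp/c_0\bmod\Z^k}}e(\theta l_0).$$
We have $c\,c_0^{k-1}\le c^k$, and there are $\gg c^k$ vectors $\ba$. Group the $\theta$ by their exact denominator $s\mid c_0$. By the divisor bound, it suffices to prove that
\begin{equation}\label{count}
\sum_{\theta\text{ of denominator }s}e(\theta l_0)\sum_{x\ne0,\ \theta x\equiv\bp/c_0}\check V(x/U)\ll\min(U,U^k).
\end{equation}
We may assume that $\bp/c_0=\mathbf u/s$ with $\mathbf u\in\Z^k$, since otherwise the sum is empty. For each $\theta$, the solutions $x$ then form a coset of $s\Z^k$.

Suppose that $s<U/2$. Then $V$ vanishes on $(U/s)\Z^k$, so the sum over a complete coset is zero by Poisson summation. Only the omitted terms $x=0$ remain. They total $O(s)=O(U)$, and $U>1$.

Suppose that $s\ge U/2$. Put $s_1=\gcd(\mathbf u,s)$ and $q=s/s_1$. Each $x$ arises from at most $s_1$ values of $\theta$, and $x/s_1$ lies in the lattice $\Z\mathbf u/s_1+q\Z^k$. The exterior product of any $i$ vectors of this lattice is divisible by $q^{i-1}$. So its successive minima satisfy $\lambda_1\cdots\lambda_i\ge q^{i-1}$. The number of pairs $(\theta,x)$ with $0<|x|\le\rho$ is therefore
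$$\ll s_1\max_{1\le i\le k}(\rho/s_1)^iq^{1-i}\ll\rho(1+\rho/U)^{k-1}.$$
Multiplying by $(1+\rho/U)^{-N}$ and summing over dyadic $\rho\ge1$ proves \eqref{count}.
\end{proof}

\subsection{Exponential sums of horospherical averages}

\begin{prop}\label{key}
Let $F$ be tame on $Y_k$ with $\int F=0$. Let $\cA=\cA_\tau$ have type $(m',n)$, with the convention that $\cA F=F$ if $m'=0$. Then $[\cA F]\ll R^{-\varkappa+\eps}$.
\end{prop}

\begin{proof}
First let $m'=0$. Lemma \ref{hecke} handles $\bar F$, which is zero if $k=1$. Cut $F-\bar F$ smoothly into pieces with frequencies $|w|\asymp K$. Their Sobolev norms are $O((1+K)^{-N})$, so the first bound of Lemma \ref{weil} sums to $O(R^{-1/2+\eps})$.

Now let $m'\ge1$. Expand $F$ as in \eqref{fourier}, with $F_j=h_j+F_j^0$. We assume that $k\ge3$ until the last paragraph of the proof.

\smallskip
\textbf{Step 1: the functions $h_j$ and $P_1\bar F$.}
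Since $1\le n\le k-1$, we can choose $\sigma\in(1,k-1)$ with $|\sigma-n|\le\eps$. Put $h_0=J_1\bar F$ and $j_1=\max(j,1)$. Then $h_j=O^\infty((j_1|w|)^{-\sigma})$ for all $j\ge0$; for $j=0$ this is Lemma \ref{tail}. Lemma \ref{avg} gives
$$\cA h_j=O^\infty\big(R^\eps(S'j_1|w|)^{-\sigma}\big).$$
By M\"obius inversion, the contribution to $\cA F$ of the $h_j$ with $j\ge1$ is
$$\sum_{j,l\ge1}\mu(l)\sum_{w\in\Lambda^*\setminus\{0\}}e(jlw\cdot z)\,\cA h_j(lw).$$
By Lemma \ref{isom}, $\cA P_1\bar F$ is the sum of $\Theta_1\psi-\int\psi$ over the dyadic pieces $\psi$ of $\cA h_0$, and this sum converges in every $L^2$ Sobolev norm. After M\"obius inversion it has the same form as above, with $j=0$ and with the integral of each piece subtracted.

Apply Lemma \ref{linear} to the pieces $|w|\asymp K$. By \eqref{scales}, its first term contributes
$$\ll R^\eps\sum_{j,l,K}(S'j_1lK)^{-\sigma}\min\big(1,(K/Q)^{k-1}\big)\ll R^\eps(S'Q)^{-\sigma}\ll R^{-m+\eps}.$$
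By \eqref{symbol} and \eqref{scales}, its second term contributes, for each $c$,
$$\ll\sum_{\substack{j,l\ge1\\ c\mid jl}}\sum_KK^k(S'jlK)^{-n}(1+jlK/S)^{-N}\ll\sum_{\substack{j,l\ge1\\ c\mid jl}}(jl)^{-k}\ll R^{-k+\eps}\le R^{-m+\eps}.$$

\smallskip
\textbf{Step 2: the functions $F_j^0$.}
Identify $Z_w$ with the space of unimodular affine lattices in $w^\perp$, by orthogonal projection and rescaling. The element $g=a(\tau)u_A$ maps $Z_w$ to $Z_{w_A}$ by an affine map whose linear part is proportional to $g|_{w^\perp}$. The singular values of $g|_{w^\perp}$ interlace those of $g$, and their product is $|w_A|/|w|$. Up to a common scalar and bounded factors, they are therefore
$$\underbrace{\tau,\dots,\tau}_{m'-1},\ \varrho,\ \underbrace{1,\dots,1}_{n-1},\qquad\varrho=\frac{S|w_A|}{|w|},\qquad1\ll\varrho\ll\tau.$$
For these values, the product in Lemma \ref{affine} (without $\eps$) is a monomial $\Phi(\varrho)$, with
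$$\Phi(1)=\tau^{-\min(m'-1,n)/2},\qquad\Phi(\tau)=\tau^{-\min(m',n-1)/2}.$$
Use \eqref{device} on $Z_w$, with derivatives along $\SL(w^\perp)$. Since $F_j^0$ has mean zero on every fiber, Lemma \ref{affine} gives
$$\|D\cA F_j^0\|_{L^2(Z_w)}\ll R^\eps\int_{|A|\ll1}\Phi(\varrho)(1+j|w_A|)^{-N}dA.$$

Let $0<\beta\le k/2$, and bound the last factor by $(j|w_A|)^{\beta-k}(1+j|w|/S)^{-N}$. By Lemma \ref{avg}(2), the set $\{\varrho\le\varrho_0\}$ has volume $O((\varrho_0/\tau)^n)$. The resulting dyadic sum over $\varrho$ is geometric, so its largest term is at $\varrho\asymp1$ or $\varrho\asymp\tau$. Thus
$$\|D\cA F_j^0\|_{L^2(Z_w)}\ll R^\eps BS^{-\beta}(j|w|)^{\beta-k}(1+j|w|/S)^{-N},\qquad B=\max\big(\Phi(1),\tau^{\beta-m'}\Phi(\tau)\big).$$
Let $E_K$ be the part of $\cA F$ coming from the $F_j^0$, cut smoothly to $j|w|\asymp K$. By Parseval and \eqref{siegel},
$$\|E_K\|_{N,2}\ll R^\eps BS^{-\beta}K^{\beta-k/2}(1+K/S)^{-N}.$$
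Use the first bound of Lemma \ref{weil} for $K\le Q$ and the second for $K>Q$. This gives
\begin{equation}\label{step2}
\sum_K[E_K]\ll R^\eps BS^{-\beta}Q^{\beta-k/2}=BR^{-\beta-1/2+\eps}.
\end{equation}

If $m'<n$, take $\beta=m'+\frac12$. Then $B\le1$, and \eqref{step2} is $O(R^{-m+\eps})$.

If $m'\ge n$, take $\beta=k/2$. Then $B=\Phi(1)$. When $m'>n$ we have $B=R^{-d/2}$, and \eqref{step2} is $O(R^{-d+\eps})$. When $m'=n\ge2$ we have $B\le R^{-1/2}$, and \eqref{step2} is $O(R^{-m+\eps})$.

\smallskip
\textbf{Step 3: the function $F'=\bar F-P_1\bar F\in\cH_{>1}$.}
Let $k=3$, so that $(m,n)$ is $(2,2)$ or $(3,1)$. By Lemmas \ref{gap} and \ref{hecke}, the cuspidal part of $F'$ contributes $O(\tau^{-1/2}R^{-1+\eps})$. The rest contributes $O(\tau^{-1+\eps})$. Both are $O(R^{-m+\eps})$.

Let $k\ge4$. The same lemmas give $[\cA F']\ll R^{-1/2-\kappa d/n+\eps}$ with $\kappa=\min(m',n,\frac k2-1)$. This suffices if $\kappa d/n\ge m'+\frac12$. For $\kappa=n$ that is clear. For $\kappa=\frac k2-1$ it follows from
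$$2n(2m'+1)\le k(k+1)\le2(k-2)d.$$
For $\kappa=m'$ it is equivalent to $n\le2mm'$.

We are left with $n>2mm'$. Then $n\ge m'+4$ and $k\ge6$. The component of $F'$ in $\cH_{>2}$ is acceptable, because Lemma \ref{gap}(4) gives $\kappa=\frac32m'\ge m'+\frac12$.

For the component $P_2\bar F$, let $\sigma=n-1-\eps$, so that $k/2<\sigma<k-2$. Lemmas \ref{tail} and \ref{avg}(3) give
$$J_2\cA P_2\bar F=\cA J_2\bar F=O^\infty\big(S'^{-2\sigma}\omega^{-\sigma}\big).$$
Cut this function smoothly into a part with $\omega\ll1/Q$ and a part with $\omega\gg1/Q$. Let $E_1,E_2\in\cH_2$ correspond to these parts under $J_2$. Since $J_2$ is unitary on $\cH_2$, we have $\|E_2\|_{N,2}\ll S'^{-2\sigma}Q^{\sigma-k/2}$. Lemma \ref{hecke} then gives $[E_2]\ll R^\eps S'^{-2\sigma}Q^{\sigma-k}$.

We estimate $E_1$ in $L^1$. If $F''$ is tame on $X_k$, then $J_2F''\ll\omega^{-1}$ by Lemma \ref{tail}. Therefore
$$\langle DE_1,F''\rangle=\langle DJ_2E_1,J_2F''\rangle\ll S'^{-2\sigma}\int_{\omega\ll1/Q}\omega^{-\sigma-1}\ll S'^{-2\sigma}Q^{\sigma+1-k}.$$
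By \eqref{param}, the same bound holds for all measurable $F''$ with $|F''|\le1$. So it holds for $\|E_1\|_{N,1}$, and by \eqref{sample} for $[E_1]$. Since $S'=Q^{m'd/n}$, we conclude that
$$[\cA P_2\bar F]\ll R^\eps Q^{-2m'd(n-1)/n-m'}.$$
It remains to check that $2m'd(n-1)/n+m'\ge km$. If $m'=1$, this says that $n\ge4$. If $m'\ge2$, it follows from $2m'(n-1)/n\ge m'+1$, which holds for $n\ge4$. This completes the proof for $k\ge3$.

\smallskip
Finally let $k=2$, so that $m'=n=1$. Lemma \ref{gap}(1) and \eqref{sample} give $[\cA\bar F]\ll R^{-3/2+\eps}$. In Step 2 we now have $\Phi=1$, so that step applies to $F_j$ itself. With $\beta=1$, \eqref{step2} is $O(R^{-3/2+\eps})$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We return to dimension $d$ and type $(m,n)$. Let $\Lambda=g\Z^d$. In this section implied constants may contain a power of $\|g\|$, with exponent depending only on $d$.

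\subsection{An estimate independent of $b$}

\begin{prop}\label{uniform}
Let $j\ge1$, and let $F=O^\infty((1+j|v|)^{-N})$ be a function on $Z$ with mean zero on every fiber. Then, uniformly in $x\in\R^d$,
$$\sum_{v\in\Lambda^*_\prim}e(v\cdot x)\,\cA F(\Lambda,v)\ll j^{-1}(1+j/R)^{-1}R^{-\varkappa+\eps}.$$
\end{prop}

\begin{proof}
\textbf{Step 1: reduction to $\Lambda=\Z^d$.}
Partition $\phi$ into pieces supported on balls of radius $(C\|g\|)^{-C}$, with $C$ large. For each ball, multiply $g$ on the right by a signed permutation in $\SL_d(\Z)$. Choose it so that, at the center of the ball, the leftmost $m\times m$ minor is the largest minor of the first $m$ rows of $u_Ag$.

On this ball $u_Ag=p(A)u_{B(A)}$, with $p(A)$ block lower triangular. By Cramer's rule $B(A)$ is bounded independently of $g$. The map $A\mapsto B(A)$ is a change of chart on the Grassmannian. This map, its inverse and $p(A)^{\pm1}$ have derivatives bounded by powers of $\|g\|$. Conjugation by $a(\tau)$ does not enlarge $p(A)$. So we may take $B$ as the variable of integration, absorb $a(\tau)p(A)a(\tau)^{-1}$ into $F$, and separate variables. The hypotheses on $F$ are preserved.

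\smallskip
\textbf{Step 2: reduction to $|v|\asymp R$.}
If $|v_+|/|v|$ is small, then $|v_A|\gg R'|v|$. These $v$ contribute $O((jR')^{-N})$. Cover the other $v$ by smooth cutoffs $\chi(v/K)$ with $K\ge1$, each supported where $\pm v_i\asymp|v|\asymp K$ for some $i\le m$. After a signed permutation of the first $m$ coordinates, we may assume that $v_1\asymp|v|\asymp K$.

Let $\tau_1=K^{d/n}$ and $\tau_2=\tau/\tau_1$. Suppose first that $K\le R$. For a weight $\psi$ of integral $1$,
$$\cA_\tau F(z)=\iint\phi(A+A'/\tau_1)\psi(A')\,F\big(a(\tau_2)u_{A'}a(\tau_1)u_Az\big)\,dA'dA.$$
After separating variables, we may thus replace $\cA_\tau F$ by $\cA_{\tau_1}F'$, where $F'=\cA_{\tau_2}F$. If $K>R$, take $F'=F\circ a(\tau_2)$ instead.

In both cases $F'$ has mean zero on every fiber, and only its values in the region $v_1\asymp|v_+|\asymp1$ matter. In that region
\begin{equation}\label{Fprime}
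F'=O^\infty\big((K/R)^mj^{-n}(1+jK/R)^{-N}(1+|v|)^{-N}\big).
\end{equation}
For $K\le R$ this is \eqref{symbol}, together with the bound $|v_{A'}|\gg\tau_2^{m/d}|v|$ for large $|v_-|$. For $K>R$, derivatives cost powers of $K/R$, and these are absorbed by the decay of $F$.

Summing over $K$ with \eqref{Fprime}, we see that it suffices to prove the following claim, in which $K$ has been renamed $R$. If $F=O^\infty((1+|v|)^{-N})$ in the region $v_1\asymp|v_+|\asymp1$, and $F$ has mean zero on every fiber, then
\begin{equation}\label{top}
\sum_{v\in\Z^d_\prim}e(v\cdot x)\chi(v/R)\,\cA F(\Z^d,v)\ll R^{-\varkappa+\eps}.
\end{equation}

\smallskip
\textbf{Step 3: proof of \eqref{top}.}
We use the coordinates $(v,y)$ of \eqref{coord}. The element $x'\mapsto(v\cdot x',v_1^{-1/k}\operatorname{pr}x')$ of $G$ carries $(v,y)$ to $(e_1,y)$. Hence, in the region above, all derivatives of $F(v,y)$ in $v$ and along the affine group of $Y_k$ are $O((1+|v|)^{-N})$.

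Let $A'$ consist of the last $m-1$ rows of $A$. Since $a(\tau)u_A$ is upper triangular, it acts by
$$(v,y)\mapsto(v_A,\ a'(\tau)u_{A'}y),$$
where $a'(\tau)$ has type $(m-1,n)$ and the same parameter $\tau$.

Write $v=(c,\ba)$, and replace the first row of $A$ by the variable $\xi=R'(v_--A^{tr}v_+)\in\R^n$. The Jacobian is $(R'c)^{-n}=R^{-d}(c/R)^{-n}$, and $A$ becomes a smooth function of $(v/R,A',\xi/\tau)$. We obtain
$$\cA F(\Z^d,v)=R^{-d}(c/R)^{-n}\iint\phi(A)\,F\big((v_+/R,\xi),\ a'(\tau)u_{A'}y_{c,\ba}\big)\,dA'd\xi.$$
The integrand decays rapidly in $\xi$. Fix $\xi$ and separate the variables $v/R$ and $A'$. This reduces \eqref{top} to bounding sums
$$R^{-d}\sum_{v=(c,\ba)\in\Z^d_\prim}e(v\cdot x)\chi_1(v/R)E(y_{c,\ba}).$$
Here $\chi_1$ is a weight supported where $v_1\asymp1$, and $E$ is an average as in Proposition \ref{key}.

For fixed $c$, apply Poisson summation to $\ba$ in each residue class modulo $c$. This turns $e(v\cdot x)\chi_1(v/R)$ into $\sum_\bp\gamma_{c,\bp}\,e(\bp\cdot\ba/c)$, with $\sum_\bp|\gamma_{c,\bp}|\ll1$ uniformly in $x$. So the sum is $O([E])$, and Proposition \ref{key} proves \eqref{top}.
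\end{proof}

\subsection{The Diophantine sum}

\begin{lem}\label{diosum}
For $0<\eps<\frac12$ we have $\sum_{q\ge1}q^{\eps-n}(q+R\|qb\|_\Z)^{-m}\ll\Delta(b,R)^{1-2\eps}$.
\end{lem}

\begin{proof}
For dyadic $1\le K\le P$, let $\nu$ be the number of $q\in[K,2K)$ with $q+R\|qb\|_\Z\in[P,2P)$. Clearly $\nu K^{-n}P^{-m}\le1/P$. We also have $\nu K^{-n}P^{-m}\ll\Delta$. This is clear if $\nu\le1$. If $\nu\ge2$, two of these integers differ by some $q'\le2K/\nu$, and $q'+R\|q'b\|_\Z\le4P$. The sum is therefore $\ll\sum_PP^{2\eps}\min(\Delta,1/P)\ll\Delta^{1-2\eps}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $f$ be tame and $z=gb$. We first write $\bar f$ in the same form as the other terms of \eqref{fourier}. Let $\eta(v)=(1+|v|^2)^{-N}$ with $N$ large, and put
$$f_0(\Lambda,v)=\bar f(\Lambda)\,\eta(v)\Big/\sum_{v'\in\Lambda^*_\prim}\eta(v').$$
We have $\eta=O^\infty(\eta)$, and the denominator is $\gg1$ by Minkowski's theorem. So $f_0=O^\infty(\eta)$. Write $f_j=h_j+f_j^0$ for all $j\ge0$. Then
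$$\cA f(y)=\sum_{j\ge0}\ \sum_{v\in\Lambda^*_\prim}e(jv\cdot z)\big(\cA h_j(v)+\cA f_j^0(\Lambda,v)\big).$$
Put $j_1=\max(j,1)$. By Proposition \ref{uniform}, applied with $j_1$, the functions $f_j^0$ contribute $O(R^{-\varkappa+\eps})$ in total.

For $q\ge0$ let $x_q=g(qb-\bp_q)$, where $\bp_q\in\Z^d$ is nearest to $qb$. By M\"obius inversion, the functions $h_j$ contribute
\begin{equation}\label{hsum}
\sum_{j\ge0}\sum_{l\ge1}\mu(l)\sum_{v\in\Lambda^*\setminus\{0\}}e(v\cdot x_{jl})\,\cA h_j(lv).
\end{equation}
We replace the inner sum by an integral. By \eqref{symbol}, on a smooth dyadic piece $|v|\asymp K$ this costs
$$\ll R^{-m}(j_1lK)^{-n}(1+j_1lK/R)^{-N}\min(K^d,K^{-1}).$$
Here we estimate trivially for $K\le1$. For $K>1$ we use Poisson summation, noting that the points of $\Lambda+x_{jl}$ other than $x_{jl}$ have length $\gg1$. The total cost is
$$\ll R^{-m}\sum_{j,l}(j_1l)^{-n}\min\big(1,R/(j_1l)\big)^m\ll R^{-m+\eps}.$$
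Up to this error, \eqref{hsum} equals
$$\sum_{j\ge0}\sum_{l\ge1}\mu(l)l^{-d}\int\phi(A)\,\check h_j(a_tu_Ax_{jl}/l)\,dA.$$

By \eqref{siegel}, the terms with $j=0$ sum to $\int\phi\int_Yf$. For $j\ge1$, a dyadic decomposition of $h_j$ gives $\check h_j(x)\ll(j+|x|)^{-d}$. Put $q=jl$. By Lemma \ref{avg}(2), the term $(j,l)$ is
$$\ll\|\phi\|_\infty\int_{|A|\ll1}(q+|a_tu_Ax_q|)^{-d}dA\ll\|\phi\|_\infty\,q^{-n}(q+R\|qb\|_\Z)^{-m}.$$
Each $q$ occurs $O(q^\eps)$ times, so Lemma \ref{diosum} completes the proof. \qed

\begin{proof}[Proof of Theorem \ref{dio}]
Let $s=\min(m,d/M)$. If $b$ has type $M$, then $\Delta(b,R)\ll\max_qq^{-d}(Rq^{-M})^{-s}\le R^{-s}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Mollify $1_V$ at scale $R^{-\delta}$. This gives $\phi$ with $\|\phi\|_\infty\le1$, $\|\phi-1_V\|_1\ll R^{-\delta}$ and $\|\phi\|_{C^N}\ll R^{N\delta}$. Now apply Theorem \ref{main} with $\delta=1/(4N+4)$.
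\end{proof}

\section{Lower bounds and the case $m=1$}

\subsection{Proof of Theorem \ref{lower}}
Let $\chi\ge0$ be a weight equal to $1$ on $|v|\le2$. Define
$$U(\Lambda)=1+\sum_{v\in\Lambda^*_\prim}(1+|qv|^2)^{-d},\qquad f(\Lambda+z)=\frac1{U(\Lambda)}\sum_{v\in\Lambda^*_\prim}\chi(qv)e(qv\cdot z).$$
Then $\int f=0$. Since $U=O^\infty(U)$, the function $f$ is tame uniformly in $q$. We have
$$\cE_t(f,\phi,\Z^d+b)=\sum_{v\in\Z^d_\prim}\alpha_v\,e(v\cdot qb),\qquad\alpha_v=\int\frac{\phi(A)\chi(qv_A)}{U(a_tu_A\Z^d)}\,dA\ge0.$$
Moreover $\alpha_v=0$ unless $|v|\ll R/q$. Let $\delta=1/(qR')$. We claim that, for a suitable constant $C$,
\begin{equation}\label{mass}
\sum_{|v|\le CT}\alpha_v\gg T^m\delta^n=q^{-n}(T/R)^m\qquad(1\le T\le R/q).
\end{equation}

Let $\mathcal N_{T,\delta}(A)$ count the primitive $v\in\Z^d$ with $0<|v_+|\le T$ and $|v_--A^{tr}v_+|\le\delta$. The left side of \eqref{mass} is at least $\int\phi\,\mathcal N_{T,\delta}/U$, where $U=U(a_tu_A\Z^d)$. There are $\gg T^d$ primitive vectors with $|v_+|\le T$ and $|v_-|/|v_+|$ small. Each contributes $\gg(\delta/T)^n$ to $\int\phi\,\mathcal N_{T,\delta}$. Hence $\int\phi\,\mathcal N_{T,\delta}\gg T^m\delta^n$.

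The function $\mathcal N_{T,\delta}$ is periodic. On the torus $(\R/\Z)^{mn}$ we have the classical overlap estimate
\begin{equation}\label{overlap}
\int\mathcal N_{T,\delta}\,\mathcal N_{T',\delta'}\ll T^m\delta^n(1+T'^m\delta'^n).
\end{equation}
To prove it, note that the pairs $v'=\pm v$ give the first term. For the other pairs, it is enough to show that each choice of $v_+,v'_+$ contributes $O((\delta\delta')^n)$. If these vectors are linearly independent, then $A^{tr}v_+$ and $A^{tr}v'_+$ are independent and uniformly distributed, which suffices. Otherwise $v_+=su$ and $v'_+=s'u$ with $u$ primitive. Then $s'v_--sv'_-$ is a nonzero vector of length at most $|s'|\delta+|s|\delta'$. Modulo simultaneous translation, there are $O((|s'|\delta+|s|\delta')^n)$ such pairs $(v_-,v'_-)$. Each contributes $O(\min(\delta/|s|,\delta'/|s'|)^n)$. This proves \eqref{overlap}.

Now $U\ll1+\sum_{i\ge0}2^{-2di}\mathcal N_{2^iR/q,\,2^i\delta}$, and $(R/q)^m\delta^n=q^{-d}\le1$. So \eqref{overlap} gives $\int\phi\,\mathcal N_{T,\delta}U\ll T^m\delta^n$. Cauchy--Schwarz yields \eqref{mass}.

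In case (1), every phase $e(v\cdot qb)$ with $\alpha_v\ne0$ has real part at least $\frac12$. Apply \eqref{mass} with $T=R/q$.

In case (2), integrate in $qb-\bp$ against a probability density that is $O(\rho^{-d})$, is supported in the ball of radius $\rho$, and has nonnegative Fourier transform. That transform is at least $\frac12$ for $|v|\le1/(6\rho)$. Apply \eqref{mass} with $T=\min(R/q,1/(6C\rho))$. \qed

\subsection{Almost every shift when $m=1$}

\begin{prop}\label{ae}
Let $m=1$ and $d\ge4$. Fix $g$, $\phi$ and a tame $f$. For almost every $b$ and every $\eps>0$, we have $\cE_t(f,\phi,g(\Z^d+b))\ll_{b,\eps}R^{-1+\eps}$.
\end{prop}

\begin{proof}
On $X$, duality and a permutation of the coordinates turn type $(1,n)$ into type $(n,1)$. Apply Theorem \ref{dio} for the latter type to $\Lambda\mapsto\bar f(\Lambda^*)$, with any shift of type $d/n$. This shows that $\bar f$ contributes $O(e^{-(n-\eps)t})$.

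By Parseval and \eqref{symbol}, the mean square of $\cA(f-\bar f)$ over $b\in\R^d/\Z^d$ is $\ll R^{-2}\sum_{v\ne0}|v|^{-2n}\ll R^{-2}$. The derivative in $t$ is an average of the same kind. So the same bound holds for the supremum over $t$ in a unit interval, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{thebibliography}{KKLM17}
\bibitem[ADG26]{ADG26} G.~Aggarwal, S.~Das and A.~Ghosh, \emph{Effective multi-equidistribution for translates of unipotent flows and central limit theorems in inhomogeneous Diophantine approximation}, arXiv:2605.00507.
\bibitem[BL24]{BL24} V.~Blomer and C.~Lutsko, \emph{Hyperbolic lattice point counting in unbounded rank}, J. Reine Angew. Math. (2024).
\bibitem[BV16]{BV16} T.~Browning and I.~Vinogradov, \emph{Effective Ratner theorem for $\SL(2,\R)\ltimes\R^2$ and gaps in $\sqrt n$ modulo one}, J. London Math. Soc. 94 (2016).
\bibitem[COU01]{COU01} L.~Clozel, H.~Oh and E.~Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. 144 (2001).
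\bibitem[Cow23]{Cow23} M.~Cowling, \emph{Decay estimates for matrix coefficients of unitary representations of semisimple Lie groups}, J. Funct. Anal. (2023); arXiv:2203.13989.
\bibitem[Edw21]{Edw21} S.~Edwards, \emph{On the rate of equidistribution of expanding translates of horospheres in $\Gamma\backslash G$}, Comment. Math. Helv. 96 (2021).
\bibitem[Edw26]{Edw26} S.~Edwards, \emph{Expanding translates of horospheres and the decay of matrix coefficients}, arXiv:2612.50748.
\bibitem[EHL23]{EHL23} D.~El-Baz, B.~Huang and M.~Lee, \emph{Effective joint equidistribution of primitive rational points on expanding horospheres}, J. Eur. Math. Soc. (2023); arXiv:1811.04019.
\bibitem[JS81]{JS81} H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).
\bibitem[KKLM17]{KKLM17} S.~Kadyrov, D.~Kleinbock, E.~Lindenstrauss and G.~Margulis, \emph{Singular systems of linear forms and non-escape of mass in the space of lattices}, J. Anal. Math. 133 (2017).
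\bibitem[Kim22]{KimS22} S.~Kim, \emph{Mean value formulas on sublattices and flags of the random lattice}, J. Number Theory (2022); arXiv:2005.10874.
\bibitem[Kim24]{Kim24} W.~Kim, \emph{Effective equidistribution of expanding translates in the space of affine lattices}, Duke Math. J. (2024); numbering as in arXiv:2110.00706.
\bibitem[KS03]{KS03} H.~Kim and P.~Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, appendix to a paper of H.~Kim, J. Amer. Math. Soc. 16 (2003).
\bibitem[KM96]{KM96} D.~Kleinbock and G.~Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2, 171 (1996).
\bibitem[Kna86]{Kna86} A.~Knapp, \emph{Representation theory of semisimple groups}, Princeton Univ. Press, 1986.
\bibitem[Lan76]{Lan76} R.~Langlands, \emph{On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. 544, Springer, 1976.
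\bibitem[LM18]{LM18} M.~Lee and J.~Marklof, \emph{Effective equidistribution of rational points on expanding horospheres}, Int. Math. Res. Not. (2018); arXiv:1609.00525.
\bibitem[Li10]{Li10} X.~Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. (2010).
\bibitem[MS10]{MS10} J.~Marklof and A.~Str\"ombergsson, \emph{The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems}, Ann. of Math. 172 (2010).
\bibitem[MW89]{MW89} C.~M\oe glin and J.-L.~Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 22 (1989).
\bibitem[Oh02]{Oh02} H.~Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. 113 (2002).
\bibitem[Pri18]{Pri18} T.~Prinyasart, \emph{An effective equidistribution of diagonal translates of certain orbits in $\operatorname{ASL}(3,\R)/\operatorname{ASL}(3,\Z)$}, Ph.D. thesis, 2018.
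\bibitem[Rog55]{Rog55} C.~A.~Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955).
\bibitem[Sha96]{Sha96} N.~Shah, \emph{Limit distributions of expanding translates of certain orbits on homogeneous spaces}, Proc. Indian Acad. Sci. Math. Sci. 106 (1996).
\bibitem[Str15]{Str15} A.~Str\"ombergsson, \emph{An effective Ratner equidistribution result for $\SL(2,\R)\ltimes\R^2$}, Duke Math. J. 164 (2015).
\bibitem[SV20]{SV20} A.~Str\"ombergsson and P.~Vishe, \emph{An effective equidistribution result for $\SL(2,\R)\ltimes(\R^2)^{\oplus k}$ and application to inhomogeneous quadratic forms}, J. London Math. Soc. 102 (2020).
\end{thebibliography}

\end{document}
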